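\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\cA{{\mathcal A}}
\def\cD{{\mathcal D}}
\def\cI{{\mathcal I}}
\def\cO{{\mathcal O}}
\def\cV{{\mathcal V}}
\def\fm{{\mathfrak m}}
\def\fn{{\mathfrak n}}
\def\fo{{\mathfrak o}}
\def\bbeta{{\boldsymbol{\beta}}}
\def\divi{{\rm div}}

\title[Logarithmic differential operators of a generic arrangement]
{The Failure of Finite Generation and Coherence
for Logarithmic Differential Operators
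of a Generic Hyperplane Arrangement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let ${\mathcal V}({\mathcal A})$ be the ring of logarithmic differential
operators of a hyperplane arrangement ${\mathcal A}$, that is, of the operators
preserving every power of the defining ideal.
We study it for generic arrangements of $r$ planes in a $3$-dimensional
vector space of characteristic zero.

We prove that, if $r\geq 10$ is even and ${\mathcal A}$ is very general,
then ${\mathcal V}({\mathcal A})$ is not finitely generated, and is neither
Noetherian nor coherent on either side. We also give such arrangements
over ${\mathbb Q}$.
It follows that the zeroth term of the $V$-filtration along a divisor
in a complex manifold need not be locally finitely generated or coherent.
The first of these questions was left open by Schulze.
On the other hand, ${\mathcal V}({\mathcal A})$ is finitely generated and
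Noetherian if $r\leq 8$ and ${\mathcal A}$ is general, and also if the points
dual to the planes lie on a conic.
Hence the intersection lattice determines none of these properties.
\end{abstract}

\maketitle

\section{Introduction}

The derivation module of a hyperplane arrangement has two natural
counterparts in higher order.
Let $K$ be a field of characteristic zero, $S=K[x_1,\ldots,x_n]$,
and $Q\in S$ a defining polynomial of a central arrangement $\cA$.
The first counterpart is the ring of differential operators preserving
the ideal $QS$.
For generic arrangements, Holm \cite{Holm} found generators of its
homogeneous components, and deduced that the ring of differential operators of
$S/QS$ is finitely generated.
Nakashima, Okuyama, and Saito \cite{NOS} gave bases or minimal free resolutions
of these components, and Nakashima \cite{Nakashima} proved that the ring of
differential operators of $S/QS$ is Noetherian when $n=2$.

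The second counterpart is the subring $\cV(\cA)$ of operators preserving all
the ideals $Q^jS$. These are the {\it logarithmic differential operators}.
They are defined in the same way for any divisor $D$ in a complex manifold,
where they form the zeroth term $\cV_0^D$ of the Kashiwara-Malgrange filtration.
For free divisors, this sheaf of rings is the basis of the theory of logarithmic
$\cD$-modules, and of the $\cD$-module approach to the logarithmic comparison
theorem (see \cite{CMN}).
The following facts are known:

\begin{itemize}
\item
If $D$ is free, then $\cV_0^D$ is generated by functions and logarithmic
derivations, is coherent, and has Noetherian stalks
(Calder\'on-Moreno \cite{Calderon}; see Su\'arez-\'Alvarez \cite{Suarez}
for the generation of $\cV(\cA)$).
This covers all divisors in dimension $2$.
\item
In dimension $3$, the same generators suffice for isolated quasi-homogeneous
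singularities, and for four generic planes (Schulze \cite{Schulze}).
\item
They do not suffice for an arrangement of five generic planes \cite{Schulze}.
\end{itemize}
Schulze \cite[\S\S 1, 2]{Schulze} asked whether, or under which conditions,
$\cV_0^D$ is locally finitely generated as an algebra.
As far as we know, no divisor has been found for which finite generation,
coherence, or the Noetherian property fails.

In this paper, we show that all three fail, already for generic arrangements
in dimension $3$.
Let $\cA$ consist of $r$ planes in $K^3$.
If $r\geq 10$ is even and $\cA$ is very general, then $\cV(\cA)$ is not finitely
generated, and is neither left nor right coherent; in particular it is not
Noetherian. For each such $r$ there are also examples over $\Q$
(Theorem \ref{thm:main}).
One of them is $Q=\prod (ux_1+vx_2+x_3)$, where $(u,v)$ runs over the ten points
\begin{equation}
\label{eqn:ten}
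\begin{gathered}
\pm(3,4),\quad \pm(4,3),\\
(3,-4),\quad (4,-3),\quad (-3,4),\qquad (2,6),\quad (6,2),\quad (1,12).
\end{gathered}
\end{equation}
We deduce that, in every dimension $n\geq 3$, the sheaf $\cV_0^D$ can fail to be
locally finitely generated and coherent (Theorem \ref{thm:sheaf}).

We also prove that $\cV(\cA)$ is finitely generated and Noetherian if $r\leq 8$
and $\cA$ is general (Theorem \ref{thm:small}).
Thus, for even $r$ and very general $\cA$, the ring is Noetherian exactly when
$r\leq 8$. We do not decide the case of very general $\cA$ with odd $r\geq 9$.
For every $r$, the ring is finitely generated and Noetherian if the points dual
to the planes lie on a conic (Theorem \ref{thm:conic}).
So none of these properties is combinatorial.

The obstruction to finite generation is a non-torsion line bundle of degree zero
on a curve. This mechanism goes back to Nagata \cite{Nagata} and Zariski
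\cite{Zariski}, and examples of Nagata's type were transferred to toric vector
bundles by Gonz\'alez, Hering, Payne, and S\"u\ss\ \cite{GHPS}.
Our curve lies on a blow-up of the flag variety; in order one, the flag variety
was used to study line arrangements by Faenzi and Vall\`es \cite{FV}.
An algebra can be Noetherian although its ring of symbols is not.
We therefore need a further argument to pass from symbols to operators,
and it uses a filtration that is raised by commutators.

In \S 2 we fix notation. In \S 3 we identify the symbols with sections of line
bundles on a threefold, and in \S 4 we treat the case of one conic.
In \S 5 we introduce, for even $r$, a divisor $L$ on this threefold.
In \S 6 we determine the sections of its multiples when the dual points lie on
two conics.
We then consider the case $r\leq 8$ in \S 7, and prove the main theorem in \S 8.
In \S 9 we pass to sheaves.

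\section{The Ring of Logarithmic Differential Operators}

Throughout, $K$ has characteristic zero.
Let $\cA=\{H_1,\ldots,H_r\}$ be a central arrangement in $K^n$, let $p_i$ be a
linear form defining $H_i$, and put $Q:=p_1\cdots p_r$.
Let $D(S)=S\langle\partial_1,\ldots,\partial_n\rangle$ be the Weyl algebra,
and write $\ast$ for its action on $S$. Set
$$
\cV=\cV(\cA):=\{\theta\in D(S)\mid
\theta\ast(Q^jS)\subseteq Q^jS\ \text{for all $j\geq 1$}\}.
$$
By \cite[\S 3]{Suarez},
\begin{equation}
\label{eqn:intersection}
\cV(\cA)=\bigcap_{i=1}^r\cV(\{H_i\}).
\end{equation}
In linear coordinates $y_1,\ldots,y_n$ with $y_1=p_i$, we have the usual
description (cf. \cite[\S 2]{Schulze})
\begin{equation}
\label{eqn:one}
\cV(\{H_i\})=\bigoplus_{\bbeta\in\N^n}S\,y_1^{\beta_1}\partial_y^\bbeta.
\end{equation}
In particular, $\cV$ is stable under the {\it transposition}, the
anti-automorphism of $D(S)$ given by $x_k\mapsto x_k$,
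$\partial_k\mapsto-\partial_k$.

Let $T:=S[\xi_1,\ldots,\xi_n]$, and let $T_{a,m}$ be its component of degree $a$
in $x$ and degree $m$ in $\xi$.
The {\it total symbol}
$$
\sigma:D(S)\to T,\qquad
\sum f_\bbeta\partial^\bbeta\mapsto\sum f_\bbeta\xi^\bbeta,
$$
is an isomorphism of left $S$-modules, compatible with linear changes of
coordinates.
An operator with symbol in $T_{a,m}$ is said to have {\it bidegree} $(a,m)$,
{\it polynomial degree} $a$, and {\it degree} $a-m$.
The degree makes $D(S)$ a graded ring. Put
$$
\epsilon:=\sum_k x_k\partial_k\in\cV,\qquad e:=\sigma(\epsilon).
$$
If $\theta$ has degree $d$, then
\begin{equation}
\label{eqn:euler}
\epsilon\theta=\theta(\epsilon+d).
\end{equation}

By \eqref{eqn:intersection} and \eqref{eqn:one}, $\sigma(\cV)$ is a bigraded
subalgebra of $T$. It is therefore the graded ring of $\cV$ for the order
filtration, and the standard filtered-graded argument gives the following.

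\begin{lemma}
\label{lem:gr}
Bihomogeneous operators whose symbols generate $\sigma(\cV)$ generate $\cV$.
If $\sigma(\cV)$ is finitely generated, then $\cV$ is finitely generated,
and left and right Noetherian.
\end{lemma}

We say that a property holds for {\it general} $\cA$ if it holds on a nonempty
Zariski open set, defined over $\Q$, of the space of tuples $(p_1,\ldots,p_r)$.
It holds for {\it very general} $\cA$ if it holds on a countable intersection of
such sets. In both cases it holds whenever the coefficients of the $p_i$ are
algebraically independent over $\Q$.

\section{Generic arrangements and the flag variety}

{\bf From now on, $n=3$, $r\geq 3$, and $\cA$ is generic.}
Let $\PP$ and $\check\PP$ be the projective planes with coordinates $x$ and $\xi$.
We regard each $p_i$ also as a point of $\check\PP$.
That $\cA$ is generic means that no three of these points are collinear.

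The formation of $\cV$ commutes with field extensions, and the assertions of
\S\S 3--7 on generation and linear independence can be checked after such an
extension. In their proofs we take $K$ algebraically closed.

Let $F:=\{e=0\}\subset\PP\times\check\PP$ be the flag variety.
We have $H^0(F,\cO(a,m))=(T/eT)_{a,m}$.
The fiber of $F\to\check\PP$ over $p_i$ is the line
$$
\Lambda_i:=\PP(H_i)\times\{p_i\}.
$$
Let $Y$ be the blow-up of $F$ along the disjoint lines
$\Lambda_1,\ldots,\Lambda_r$. Let $E_i$ be the exceptional divisors, and put
$E:=\sum E_i$. Let $\eta_1$ and $\eta_2$ be the pull-backs to $Y$ of the line
classes of $\PP$ and $\check\PP$.
For $l\geq 0$, the space $H^0(Y,a\eta_1+m\eta_2-lE)$ consists of the elements of
$(T/eT)_{a,m}$ with multiplicity at least $l$ along every $\Lambda_i$. Set
$$
R_{a,m}:=H^0(Y,a\eta_1+m\eta_2-mE),\qquad
R:=\bigoplus_{a,m\geq 0}R_{a,m}.
$$
This is a subalgebra of the domain $T/eT$.

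Let $W$ be the subalgebra of $\cV$ of operators commuting with $p_1$.
In coordinates with $p_1=x_1$, these are the operators of $\cV$ that do not
involve $\partial_1$. Hence $W$ is the direct sum of its components $W_{a,m}$
of bidegree $(a,m)$, and $\sigma(W)$ is a subalgebra of $T$.

\begin{proposition}
\label{prop:symbols}
\begin{enumerate}
\item[{\rm (1)}]
Reduction modulo $e$ is an isomorphism $\sigma(W)\to R$ of bigraded $S$-algebras.
\item[{\rm (2)}]
$\sigma(\cV)=\bigoplus_{k\geq 0}\sigma(W)e^k$ and
$\cV=\bigoplus_{k\geq 0}W\epsilon^k$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $i$. Take coordinates $y_1=p_i,y_2,y_3$, with dual coordinates
$\zeta_1,\zeta_2,\zeta_3$. Let $\fo_i$ be the localization of $S$ at the prime
$p_iS$, and let $v_i$ be its valuation. Put
$$
T_i:=\fo_i[y_1\zeta_1,\zeta_2,\zeta_3]=\fo_i[y_1\zeta_1,\zeta_2,e].
$$
The second equality holds because $y_3$ is a unit of $\fo_i$.
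By \eqref{eqn:intersection} and \eqref{eqn:one},
$\sigma(\cV)=T\cap\bigcap_iT_i$.

Modulo $e\,\fo_i[\zeta]$, an element $f\in T_{a,m}$ can be written uniquely as
$\sum_k f_k\zeta_1^k\zeta_2^{m-k}$ with $f_k\in\fo_i$.
At its generic point, $\Lambda_i$ is cut out in $F$ by $y_1$ and $\zeta_2$. Hence
\begin{equation}
\label{eqn:mult}
{\rm mult}_{\Lambda_i}(f)=\min_k\,(v_i(f_k)+m-k).
\end{equation}
So the class of $f$ lies in $R$ if and only if $f\in T_i+e\,\fo_i[\zeta]$
for all $i$. In particular $\sigma(\cV)$ is mapped into $R$.

Now take coordinates with $p_1=x_1$. Define an endomorphism $\pi$ of the
$K(x)$-algebra $K(x)[\xi]$ by
$$
\pi(\xi_1)=\xi_1-e/x_1,\qquad \pi(\xi_2)=\xi_2,\qquad \pi(\xi_3)=\xi_3.
$$
It kills $e$, and its image does not involve $\xi_1$.
It preserves $T_1$, since $\pi(x_1\xi_1)=x_1\xi_1-e$.
It preserves $T_i$ for $i\neq 1$, since it changes each $\zeta_k$ by a constant
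multiple of $e/x_1\in T_i$.

Suppose that the class of $f\in T$ lies in $R$. Then $\pi(f)\in T_i$ for all $i$.
Moreover $\pi(f)\in T[1/x_1]\cap T_1\subseteq T$.
Thus $\pi(f)\in\sigma(W)$, and
$$
f-\pi(f)\in eT[1/x_1]\cap T=eT.
$$
This proves the surjectivity in (1).
The injectivity is clear, because a nonzero multiple of $e$ involves $\xi_1$.

Let $f\in\sigma(\cV)$, and write $f-\pi(f)=eg$ with $g\in T$.
Since $e$ is one of the variables of the polynomial ring $T_i$, we have $g\in T_i$
for all $i$, and so $g\in\sigma(\cV)$.
Induction on the order gives the first equality of (2).
The second follows by taking principal symbols.
\end{proof}

\begin{lemma}
\label{lem:count}
For $a,m,l\geq 0$,
$$
h^0(Y,a\eta_1+m\eta_2-lE)\geq
\frac{a+1}{2}\bigl((m+1)(a+m+2)-rl(l+1)\bigr).
$$
\end{lemma}

\begin{proof}
We have $\dim(T/eT)_{a,m}=(a+1)(m+1)(a+m+2)/2$.
The line $\Lambda_i$ has trivial normal bundle, and $\cO(a,m)$ has degree $a$
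on it. So multiplicity $l$ along $\Lambda_i$ imposes at most $(a+1)l(l+1)/2$
linear conditions.
\end{proof}

Let $X$ be the blow-up of $\check\PP$ at $p_1,\ldots,p_r$, with line class $\ell$
and exceptional curves $\bar E_i$.
Let $\ell_{ij}\subset X$ be the strict transform of the line through $p_i$ and
$p_j$. Since $\cA$ is generic, it has class $\ell-\bar E_i-\bar E_j$.
As $F\to\check\PP$ is flat, $Y=F\times_{\check\PP}X$.
Thus we have a $\PP^1$-bundle $\rho:Y\to X$ with $E_i=\rho^{-1}(\bar E_i)$.
The nonzero intersection numbers of monomials in $\eta_1,\eta_2,E_1,\ldots,E_r$
are
\begin{equation}
\label{eqn:numbers}
\eta_1^2\eta_2=\eta_1\eta_2^2=1,\qquad \eta_1E_i^2=-1.
\end{equation}

Let $D_i\subset Y$ be the strict transform of the surface $\{p_i(x)=0\}\subset F$.
For $i\neq j$, let $x_{ij}\in\PP$ be the point $\PP(H_i\cap H_j)$, and put
$N_{ij}:=D_i\cap D_j$.

\begin{lemma}
\label{lem:D}
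\begin{enumerate}
\item[{\rm (1)}]
The divisor of $p_i(x)$ on $Y$ is $D_i+E_i$. The map $\rho$ identifies $D_i$
with $X$, and $\eta_1|_{D_i}=\ell-\bar E_i$.
\item[{\rm (2)}]
Under this identification, the scheme $N_{ij}$ is $\ell_{ij}$.
It lies over $x_{ij}$, and is disjoint from $D_k$ and $E_k$ for $k\neq i,j$.
\item[{\rm (3)}]
$\eta_1N_{ij}=0$ and $\eta_2N_{ij}=E_iN_{ij}=E_jN_{ij}=1$.
The normal bundle of $N_{ij}$ is $\cO(-1)^{2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The surface $\{p_i(x)=0\}$ is smooth, and contains $\Lambda_i$ but no other
$\Lambda_k$. The line $\PP(H_i)$ parametrizes the lines of $\check\PP$ through
$p_i$, and $D_i$ is the graph of the projection $X\to\PP(H_i)$ from $p_i$.
This proves (1).
Hence $D_j|_{D_i}$ is an effective divisor of class $\ell-\bar E_i-\bar E_j$,
and so equals $\ell_{ij}$. The rest of (2) follows from the genericity of $\cA$.
The numbers in (3) are computed on $X$, and the normal bundle is the restriction
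of $\cO(D_i)\oplus\cO(D_j)$.
\end{proof}

\section{The case of one conic}

For $i\neq j$, let $\delta_{ij}$ be a nonzero derivation with constant
coefficients killing $p_i$ and $p_j$, and put $P_{ij}:=Q/(p_ip_j)$.
The derivations $P_{ij}\delta_{ij}$ lie in $\cV$; they are the operators
$P_{\mathcal H}\delta_{\mathcal H}$ of \cite{Holm}, \cite{NOS}.
The proof below rests on the double cover of $\PP$ that defines the
Schwarzenberger bundles (cf. \cite{DK}).

\begin{theorem}
\label{thm:conic}
Suppose that $p_1,\ldots,p_r$ lie on a smooth conic $q(\xi)=0$.
Then $\cV(\cA)$ is left and right Noetherian, and is generated by
$$
x_1,\ x_2,\ x_3,\qquad \epsilon,\qquad P_{ij}\delta_{ij}\quad(i<j),\qquad
Q\,q(\partial).
$$
\end{theorem}

\begin{proof}
Since $q(p_i)=0$, we have $Qq(\partial)\in\cV$ by \eqref{eqn:intersection} and
\eqref{eqn:one}.
Let $R'\subseteq R$ be generated by $S$ and the classes of the
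$\sigma(P_{ij}\delta_{ij})$.
By Lemma \ref{lem:gr} and Proposition \ref{prop:symbols}, it suffices to prove
$R=R'[Qq]$.

We may assume that $q=\xi_1\xi_3-\xi_2^2$ and $p_i=x_1+t_ix_2+t_i^2x_3$.
The smooth surface $\{q=0\}\subset F$ is parametrized by
$$
x=(st,\,-s-t,\,1),\qquad \xi=(1,t,t^2).
$$
Write $\bar g(s,t)$ for the restriction of $g\in R$ to this surface.
Put $P(t):=\prod_i(t-t_i)$, and let $U(u,v)$ be the space of polynomials of degree
at most $u$ in $s$ and at most $v$ in $t$.

Let $g\in R_{a,m}$ with $m\geq 1$. Then $\bar g\in U(a,a+2m)$.
Since $\Lambda_i$ is the curve $t=t_i$, $\bar g$ is divisible by $P(t)^m$.
Thus either $\bar g=0$, or $l:=a-(r-2)m\geq 0$ and
\begin{equation}
\label{eqn:restriction}
\bar g\in P(t)^m\,U((r-2)m+l,\,l).
\end{equation}
We have $\bar p_i=(s-t_i)(t-t_i)$. Up to a constant, $\sigma(P_{ij}\delta_{ij})$
restricts to $P(t)\prod_{k\neq i,j}(s-t_k)$.
These polynomials span $P(t)U(r-2,0)$, and so their $m$-fold products span
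$P(t)^mU((r-2)m,0)$. For $u\geq 1$,
$$
U(u,v)+st\,U(u,v)+(s+t)U(u,v)=U(u+1,v+1).
$$
Indeed, the first two summands contain all monomials of the right-hand side
except $s^{u+1}$ and $t^{v+1}$, and the third supplies these.
Hence the whole space in \eqref{eqn:restriction} consists of restrictions of
elements of $R'_{a,m}$.

After subtracting such an element, we may assume that $\bar g=0$.
If $m=1$, then $g=0$. Otherwise $g=qg'$, where $g'$ has bidegree $(a,m-2)$ and
multiplicity at least $m-1$ along each $\Lambda_i$.
By \eqref{eqn:mult}, $g'=Qg''$ with $g''\in R_{a-r,m-2}$.
Since the part of $R$ of order $0$ is $S$, induction on $m$ completes the proof.
\end{proof}

Any five generic planes satisfy the hypothesis. So in Schulze's example
\cite{Schulze}, one additional generator of order two is enough.

\section{The case of even $r$}

In this section and the next, we assume that $r\geq 6$ is even. Put
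$$
\alpha:=\frac{r-4}{2},\qquad \kappa:=r+\alpha,\qquad
L:=\alpha\eta_1+2\eta_2-E.
$$
Since $D_i\sim\eta_1-E_i$, we have
\begin{equation}
\label{eqn:LD}
R_{\kappa j+b,\,2j}=H^0\Bigl(Y,\ jL+b\eta_1+j\sum_iD_i\Bigr).
\end{equation}
From \eqref{eqn:numbers} we obtain
\begin{gather*}
L\eta_1^2=2,\quad L\eta_1\eta_2=\alpha+2,\quad L\eta_1E_i=1,\quad
LE_i^2=-\alpha,\\
L^2\eta_1=L^2E_i=2\alpha,\quad L^2\eta_2=\alpha^2+4\alpha.
\end{gather*}
Consequently
\begin{equation}
\label{eqn:L}
L^3=L^2D_i=0,\qquad LD_i^2=-\alpha,\qquad LD_iD_k=0\quad(i\neq k).
\end{equation}

\begin{lemma}
\label{lem:lower}
For $j,b\geq 0$,
$$
\dim R_{\kappa j+b,\,2j}\geq h^0(jL+b\eta_1)\geq
\frac{\alpha j+b+1}{2}\bigl((2b+2-\alpha)j+b+2\bigr).
$$
\end{lemma}

\begin{proof}
Use \eqref{eqn:LD}, and Lemma \ref{lem:count} with
$(a,m,l)=(\alpha j+b,2j,j)$.
\end{proof}

\begin{lemma}
\label{lem:fixed}
Suppose that $L$ is nef.
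\begin{enumerate}
\item[{\rm (1)}]
If $2a<\kappa m$, then $R_{a,m}=0$.
\item[{\rm (2)}]
Let $\Theta$ be a divisor with $L\Theta D_i=0$ for all $i$. Then, for $j\geq 0$,
$$
H^0\Bigl(Y,\Theta+j\sum_iD_i\Bigr)=Q^jH^0(Y,\Theta).
$$
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $L^2(a\eta_1+m\eta_2-mE)=\alpha(2a-\kappa m)$.
This is nonnegative if the class in parentheses is effective.

(2) Let $\Theta':=\Theta+\sum c_iD_i$ with $c_k>0$ for some $k$.
By \eqref{eqn:L}, $L\Theta'D_k=-\alpha c_k<0$.
Hence $\Theta'|_{D_k}$ has no nonzero section, and every section of $\Theta'$
vanishes on $D_k$. We can therefore remove the divisors $D_i$ one at a time.
\end{proof}

\section{The case of two conics}

We say that $\cA$ is {\it of two-conic type} if there are distinct smooth conics
$C_1=\{q_1=0\}$ and $C_2=\{q_2=0\}$ in $\check\PP$ such that four of the $p_i$
lie on both, $\alpha$ of them lie on $C_1$ only, and $\alpha$ of them lie on
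$C_2$ only.
Let $I$ and $J$ be the index sets of the last two groups.
Until Lemma \ref{lem:exist}, we assume that $\cA$ is of this type.

The conics meet transversally, so their strict transforms
$\tilde C_1,\tilde C_2\subset X$ are disjoint.
Put $\Sigma_k:=\rho^{-1}(\tilde C_k)$. The forms
$$
s_1:=q_1(\xi)\prod_{j\in J}p_j(x),\qquad s_2:=q_2(\xi)\prod_{i\in I}p_i(x)
$$
are sections of $L$, with divisors
$$
\divi(s_1)=\Sigma_1+\sum_{j\in J}D_j,\qquad
\divi(s_2)=\Sigma_2+\sum_{i\in I}D_i.
$$
Let $Z\subset Y$ be the scheme $\{s_1=s_2=0\}$. For $i\in I$ and $j\in J$, put
$$
A_i:=\Sigma_1\cap D_i,\qquad B_j:=\Sigma_2\cap D_j.
$$

\begin{lemma}
\label{lem:Z}
The scheme $Z$ is a reduced connected curve. Its components are $A_i$, $B_j$,
and $N_{ij}$ $(i\in I,\ j\in J)$, and $L$ has degree zero on each of them.
In particular, $L$ is nef.
\end{lemma}

\begin{proof}
Under $D_i\simeq X$, the scheme $A_i$ is $\tilde C_1$.
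For $k\in I\setminus\{i\}$ we have $\ell_{ik}\tilde C_1=0$, and hence
\begin{equation}
\label{eqn:disjoint}
A_i\cap D_k=\emptyset.
\end{equation}
The analogous statements hold for $B_j$.
Together with Lemma \ref{lem:D}, this shows that the listed curves are reduced,
irreducible, and pairwise distinct.
As $\Sigma_1\cap\Sigma_2=\emptyset$, they are the components of $Z$, and $Z$ is
generically reduced. Being a complete intersection, $Z$ is reduced.

For $i\in I$ and $j\in J$ we have $\ell_{ij}\tilde C_1=\ell_{ij}\tilde C_2=1$.
So $N_{ij}$ meets both $A_i$ and $B_j$, and $Z$ is connected.

By Lemma \ref{lem:D}, $LN_{ij}=2-2=0$.
Also $\eta_1A_i=1$, $\eta_2A_i=2$, and $EA_i=\alpha+4$, whence $LA_i=0$.
Similarly $LB_j=0$. An irreducible curve not contained in $Z$ is not contained in
both $\divi(s_1)$ and $\divi(s_2)$, and so has nonnegative degree.
\end{proof}

By Lemma \ref{lem:Z}, a nonzero section of $\cO_Z(kL)$, $k\in\Z$, vanishes
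nowhere. In particular $h^0(\cO_Z(kL))\leq 1$.

\begin{lemma}
\label{lem:free}
If $r=6$ or $r=8$, then $h^0(Y,L)=3$, and $L$ has a section that vanishes nowhere
on $Z$. Hence $L$ is globally generated.
\end{lemma}

\begin{proof}
The divisor $\divi(s_1)$ is reduced and connected, and $H^1(Y,\cO_Y)=0$.
Therefore $H^1(Y,-L)=0$. By the Koszul sequence
$$
0\to\cO_Y(-L)\to\cO_Y^{2}\to\cI_Z(L)\to 0,
$$
the sections of $L$ vanishing on $Z$ are spanned by $s_1$ and $s_2$.
So $h^0(L)\leq 3$. Lemma \ref{lem:lower} with $j=1$ and $b=0$ gives
$h^0(L)\geq(\alpha+1)(4-\alpha)/2=3$.
Thus some section is nonzero on $Z$, and then it has no zero on $Z$.
\end{proof}

Now let $r\geq 10$. Choose distinct $i,i'\in I$ and distinct $j,j'\in J$, and put
$I^\circ:=I\setminus\{i,i'\}$ and $J^\circ:=J\setminus\{j,j'\}$.
Define a rational function $\varphi$ on $\PP$ and a constant
$\lambda\in K^\times$ by
\begin{equation}
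\label{eqn:lambda}
\varphi:=\frac{\prod_{k\in I^\circ}p_k}{\prod_{l\in J^\circ}p_l},\qquad
\lambda:=\frac{\varphi(x_{ij})\,\varphi(x_{i'j'})}
{\varphi(x_{ij'})\,\varphi(x_{i'j})}.
\end{equation}
We call $\cA$ {\it non-torsion} if, for some choice of the four indices,
$\lambda$ is not a root of unity.

\begin{lemma}
\label{lem:nontorsion}
If $\cA$ is non-torsion, then $H^0(\cO_Z(\nu L))=0$ for every integer $\nu\neq 0$.
\end{lemma}

\begin{proof}
Remove the planes indexed by $I^\circ\cup J^\circ$.
The remaining eight planes are of two-conic type. Denote the objects attached to
them by $Y'$, $L'$, and $Z'$.
By Lemma \ref{lem:free}, $L'$ has a section $s_0$ with no zero on $Z'$.
We pull it back along the blow-down $Y\to Y'$.
For $\mu\in\{i,i'\}$ and $\omega\in\{j,j'\}$, this map sends $A_\mu$, $B_\omega$,
and $N_{\mu\omega}$ into $Z'$. So $s_0$ has no zero on these curves.

The forms
$$
u:=s_0\prod_{k\in I^\circ}p_k(x),\qquad v:=s_0\prod_{l\in J^\circ}p_l(x)
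$$
have bidegree $(\alpha,2)$. They are rational sections of $L$, with $u/v=\varphi$
and
$$
\divi(u)=\divi(s_0)+\sum_{k\in I^\circ}D_k-\sum_{l\in J^\circ}E_l.
$$
By Lemma \ref{lem:D} (2), the support of this divisor misses $N_{\mu\omega}$.
It also misses $A_\mu$, by \eqref{eqn:disjoint} and because $p_l\notin C_1$.
Thus $u$ trivializes $L$ along the connected curve
$A_\mu\cup N_{\mu j}\cup N_{\mu j'}$.
In the same way, $v$ trivializes $L$ along
$B_\omega\cup N_{i\omega}\cup N_{i'\omega}$.

Suppose that $\cO_Z(\nu L)$ has a nonzero section. It vanishes nowhere.
It therefore equals $c_\mu u^\nu$ on the first curve and $d_\omega v^\nu$ on the
second, with constants $c_\mu,d_\omega\neq 0$.
Comparison on $N_{\mu\omega}$ gives
$\varphi(x_{\mu\omega})^\nu=d_\omega/c_\mu$.
Hence $\lambda^\nu=1$, a contradiction.
\end{proof}

\begin{proposition}
\label{prop:boundary}
If $\cA$ is non-torsion, then, for every $j\geq 0$, the elements
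$$
Q^js_1^ks_2^{j-k}\qquad(0\leq k\leq j)
$$
form a $K$-basis of $R_{\kappa j,2j}$, and they are linearly independent over $S$.
\end{proposition}

\begin{proof}
On a general fiber of $F\to\PP$, the function $s_1/s_2$ is a nonzero multiple of
$q_1/q_2$, and so is nonconstant. This gives the independence over $S$.

By \eqref{eqn:LD}, \eqref{eqn:L}, and Lemmas \ref{lem:fixed} and \ref{lem:Z},
we have $R_{\kappa j,2j}=Q^jH^0(Y,jL)$.
Filter $H^0(Y,jL)$ by the subspaces $H^0(\cI_Z^k(jL))$, whose intersection is zero.
Since $s_1,s_2$ is a regular sequence along $Z$,
$$
(\cI_Z^k/\cI_Z^{k+1})(jL)\simeq\cO_Z((j-k)L)^{k+1}.
$$
By Lemma \ref{lem:nontorsion}, only $k=j$ contributes.
Hence $h^0(Y,jL)\leq j+1$.
\end{proof}

\begin{lemma}
\label{lem:exist}
For every even $r\geq 6$, there is a generic arrangement of two-conic type defined
over $\Q$. If $r\geq 10$, it can be chosen non-torsion.
\end{lemma}

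\begin{proof}
In the affine coordinates $\xi=(u,v,1)$, take
\begin{equation}
\label{eqn:conics}
C_1:\ u^2+v^2=25,\qquad C_2:\ uv=12.
\end{equation}
They meet in $\pm(3,4)$ and $\pm(4,3)$, and each has infinitely many rational
points. Choose the other points one after another, avoiding the lines through two
earlier points.

If $r\geq 10$, let the last point be $p_k$ with $k\in I^\circ$.
As a function of $p_k$, $\lambda$ is a nonzero constant times
$$
\frac{p_k(x_{ij})\,p_k(x_{i'j'})}{p_k(x_{ij'})\,p_k(x_{i'j})}.
$$
The numerator and the denominator define two distinct conics through $p_j$.
Since $p_j\notin C_1$, no nontrivial linear combination of them vanishes on $C_1$.
So $\lambda$ is nonconstant on $C_1$, and we can choose $p_k$ with
$\lambda\neq\pm 1$. As $\lambda\in\Q$, it is then not a root of unity.
\end{proof}

\begin{example}
\label{ex:ten}
The ten points \eqref{eqn:ten} lie on the conics \eqref{eqn:conics}.
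A collinear triple would contain one of the last three points.
The slopes from each of these to the other nine points are
$$
\begin{array}{rl}
(2,6):&\pm2,\ \pm\frac32,\ -10,\ -\frac92,\ \frac25,\ -1,\ -6,\\[3pt]
(6,2):&\pm\frac23,\ \pm\frac12,\ 2,\ \frac52,\ -\frac29,\ -1,\ -2,\\[3pt]
(1,12):&\pm4,\ \pm3,\ -8,\ -5,\ 2,\ -6,\ -2.
\end{array}
$$
The slopes in each row are distinct, so the arrangement is generic.
Let $i,i',j,j'$ correspond to $(3,-4)$, $(4,-3)$, $(2,6)$, $(6,2)$. Then
$$
\varphi(x_{ij})=13,\quad \varphi(x_{i'j'})=\frac{49}{45},\quad
\varphi(x_{ij'})=1,\quad \varphi(x_{i'j})=-\frac{49}{3}.
$$
Hence $\lambda=-13/15$, and the arrangement is non-torsion.
\end{example}

\section{The case $r\leq 8$}

We use two known finiteness theorems.
First, if $L_1,\ldots,L_k$ are globally generated line bundles on a projective
variety, then $\bigoplus_{u\in\N^k}H^0(\sum u_iL_i)$ is finitely generated
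(Zariski \cite{Zariski}; see \cite[Lemma 2.8]{HK}).
Second, a smooth projective variety in characteristic zero whose anticanonical
divisor is nef and big is log Fano, and so has a finitely generated Cox ring
\cite[Corollary 1.3.2]{BCHM}.

\begin{lemma}
\label{lem:fg}
Let $r\geq 6$ be even. If $L$ is globally generated, then $R$ is finitely
generated.
\end{lemma}

\begin{proof}
Put $L_1:=(r-2)\eta_1+\eta_2-E$, and let $N$ be the disjoint union of the curves
$N_{ij}$ $(1\leq i<j\leq r)$.
The form $\sigma(P_{ij}\delta_{ij})$ is a section of $L_1$, with divisor
$$
\rho^{-1}(\ell_{ij})+\sum_{k\neq i,j}D_k.
$$
For distinct $i,j,k$, the curves $\ell_{ij}$ and $\ell_{ik}$ are disjoint.
So these sections have no common zero outside $N$.
Near $N_{ij}$, the sections indexed by $ik$ and $jk$ have the divisors $D_j$ and
$D_i$. All sections of $L_1$ vanish on $N$, because $L_1N_{ij}=-1$.
Thus they generate $\cI_N(L_1)$.

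Let $\tilde Y$ be the blow-up of $Y$ along $N$, with exceptional divisor $\Phi$.
Then $L$, $L_1-\Phi$, and $\eta_1$ are globally generated on $\tilde Y$.
For $u,v,w\in\N$, the divisor $uL+vL_1+w\eta_1$ has degree $-v$ on $N_{ij}$,
whose conormal bundle is $\cO(1)^2$.
Hence all its sections vanish to order at least $v$ along $N$.
By Zariski's theorem on $\tilde Y$, the ring
$$
\bigoplus_{u,v,w\in\N}H^0(Y,uL+vL_1+w\eta_1)
$$
is finitely generated.

Multiplication by $Q^u$ maps the $(u,v,w)$-component into
$R_{\kappa u+(r-2)v+w,\,2u+v}$, and this defines a ring homomorphism to $R$.
The map on this component is bijective if $u=0$.
It is also bijective if $w=0$, by Lemma \ref{lem:fixed} (2), since $L^2D_i=0$ and
$$
LL_1D_i=(r-2)+(\alpha+2)-(r+\alpha)=0.
$$
The vectors $(1,0)$ and $(r-2,1)$ generate $\Z^2$, and the vectors $(r-2,1)$ and
$(\kappa,2)$ generate a subgroup of index $\alpha$.
In view of Lemma \ref{lem:fixed} (1), the image therefore contains the Veronese
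subring $R^{(\alpha)}:=\bigoplus R_{\alpha a,\alpha m}$.
So $R^{(\alpha)}$ is a Veronese subring of a finitely generated algebra, and is
finitely generated.

Finally, for each class of bidegrees modulo $\alpha$, the corresponding part of
the domain $R$ embeds in $R^{(\alpha)}$, by multiplication with the
$(\alpha-1)$th power of one of its nonzero elements.
Hence $R$ is a finite $R^{(\alpha)}$-module.
\end{proof}

\begin{theorem}
\label{thm:small}
If $r\leq 8$ and $\cA$ is general, then $\cV(\cA)$ is finitely generated,
and left and right Noetherian.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:gr} and Proposition \ref{prop:symbols}, we only need the finite
generation of $R$.
If $r\leq 5$, the points lie on a smooth conic, and this was shown in the proof of
Theorem \ref{thm:conic}.

Let $r=6$ or $8$. We always have $h^0(L)\geq 3$ by Lemma \ref{lem:lower}.
So the tuples with $h^0(L)=3$ form an open set, over which the spaces $H^0(L)$
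form a vector bundle. Within this set, global generation is an open condition,
because the family of threefolds $Y$ is proper.
The resulting open set is defined over $\Q$, and is nonempty by Lemmas
\ref{lem:free} and \ref{lem:exist}. Now apply Lemma \ref{lem:fg}.

Let $r=7$. Since $\cA$ is general, we can add an eighth plane so as to obtain a
point of the open set just described.
Then the sections of $-K_Y=2\eta_1+2\eta_2-E$ have no common zero outside the line
$\Lambda_8$, on which $-K_Y$ has degree $2$. So $-K_Y$ is nef.
It is big, since $(-K_Y)^3=48-6r=6$.
Hence the Cox ring of $Y$ is finitely generated.
So is $R$, which is its Veronese subring for the subgroup generated by $\eta_1$
and $\eta_2-E$.
\end{proof}

\section{The case of even $r\geq 10$}

Throughout this section, $r\geq 10$ is even, and $K$ is any field of
characteristic zero. We identify $W$ with $R$, as a bigraded left $S$-module,
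by Proposition \ref{prop:symbols}. Consider the following condition:
\begin{equation}
\label{eqn:star}
\text{for every $j\geq 1$, a $K$-basis of $R_{\kappa j,2j}$
is linearly independent over $S$.}
\end{equation}

\begin{lemma}
\label{lem:star}
Condition \eqref{eqn:star} holds if $\cA$ is a non-torsion arrangement of
two-conic type. It also holds for very general $\cA$.
\end{lemma}

\begin{proof}
The first assertion is Proposition \ref{prop:boundary}.
The condition fails exactly when, for some $j$ and $\nu$, the multiplication map
$S_\nu\otimes_KR_{\kappa j,2j}\to T/eT$ has a nonzero kernel.
This kernel is a subspace of the fixed space $S_\nu\otimes_K(T/eT)_{\kappa j,2j}$.
As the $p_i$ vary, it is the fiberwise kernel of a morphism of vector bundles,
given by the multiplication and by the jets along the lines $\Lambda_i$.
So, for each $(j,\nu)$, it is nonzero on a closed set defined over $\Q$.
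These sets are proper, by the first assertion and Lemma \ref{lem:exist}.
\end{proof}

{\bf Until Theorem \ref{thm:main}, we assume \eqref{eqn:star}.}
Define the {\it height} of the bidegree $(a,m)$ to be $2a-\kappa m$.
The degree $d=a-m$ and the height $h$ are related by
\begin{equation}
\label{eqn:degree}
2d=h+(\kappa-2)m.
\end{equation}
Let $w_h(m)$ be the dimension of the component of $W$ of height $h$ and order $m$.
It is understood to be zero if there is no such bidegree. Put
$$
\gamma_h:=\limsup_{m\to\infty}\frac{w_h(m)}{m^2}.
$$

\begin{lemma}
\label{lem:growth}
\begin{enumerate}
\item[{\rm (1)}]
If $(a,m)$ has negative height, then $W_{a,m}=0$.
\item[{\rm (2)}]
If $(a,m)$ has height zero, then a $K$-basis of $W_{a,m}$ is linearly independent
over $S$. In particular, $\gamma_0=0$.
\item[{\rm (3)}]
$\gamma_h\leq\kappa(h+2)/4$ for all $h\geq 0$.
\item[{\rm (4)}]
$\gamma_{2\alpha}>0$.
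\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $0\neq f\in R_{a,m}$ and $\nu:=\kappa m-2a>0$.
Then $x_1^\nu f^2$ and $x_2^\nu f^2$ lie in $R_{\kappa m,2m}$.
They are independent over $K$ but not over $S$, contrary to \eqref{eqn:star}.

(2) The case $m=0$ is trivial. Otherwise, multiplication by a nonzero element of
$R_{a,m}$ embeds $R_{a,m}$ in $R_{\kappa m,2m}$, and \eqref{eqn:star} applies.
In coordinates with $p_1=x_1$, the space $W_{a,m}$ lies in the free module
$\bigoplus_kS\partial_2^k\partial_3^{m-k}$. Hence $w_0(m)\leq m+1$.

(3) Take a linear form $y$ not dividing $Q$, and reduce the coefficients of the
operators in $W_{a,m}$ modulo $y$.
By \eqref{eqn:intersection} and \eqref{eqn:one}, the kernel is $yW_{a-1,m}$. Thus
$$
\dim W_{a,m}\leq\dim W_{a-1,m}+(a+1)(m+1).
$$
Lowering $a$ by one lowers the height by two. By (1), we get
$$
w_h(m)\leq\Bigl(\frac h2+1\Bigr)\Bigl(\frac{h+\kappa m}{2}+1\Bigr)(m+1).
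$$

(4) Take $b=\alpha$ in Lemma \ref{lem:lower}.
\end{proof}

For $h\geq 0$, set
$$
G^h:=\bigoplus_{2a-\kappa m\geq h}W_{a,m}K[\epsilon].
$$
By Proposition \ref{prop:symbols} and Lemma \ref{lem:growth} (1), $G^0=\cV$.

\begin{lemma}
\label{lem:filtration}
We have
$$
G^hG^{h'}\subseteq G^{h+h'},\qquad
[\,W\cap G^h,\ W\cap G^{h'}\,]\subseteq W\cap G^{h+h'+\kappa-2}.
$$
In particular, each $G^h$ is a two-sided ideal of $\cV$.
\end{lemma}

\begin{proof}
By the Leibniz rule,
$$
W_{a,m}W_{a',m'}\subseteq\bigoplus_{k\geq 0}W_{a+a'-k,\,m+m'-k}.
$$
The height of the $k$th summand exceeds the sum of the two heights by
$k(\kappa-2)$. In a commutator the term with $k=0$ cancels.
Powers of $\epsilon$ are moved to the right by \eqref{eqn:euler}.
\end{proof}

Let $c$ be the least integer with $\gamma_c>0$.
By Lemma \ref{lem:growth}, it exists and $c\geq 1$.
By part (3) of that lemma, we can fix $\nu$ so large that
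\begin{equation}
\label{eqn:nu}
s\gamma_c>\gamma_{c+2\nu},\qquad\text{where }s:=\binom{\nu+2}{2}.
\end{equation}
Let $f_1,\ldots,f_s$ be the monomials of degree $\nu$ in $S$, and put
$$
M:=\Bigl\{(\theta_1,\ldots,\theta_s)\in\cV^s\ \Big|\
\sum_kf_k\theta_k=0\Bigr\}.
$$
This is a right $\cV$-module.
Put $\overline\cV:=\cV/G^{c+1}$, and let $\overline M$ be the image of $M$ in
$\overline\cV^{\,s}$.

\begin{proposition}
\label{prop:quotient}
\begin{enumerate}
\item[{\rm (1)}]
The right $\overline\cV$-module $\overline M$ is not finitely generated.
\item[{\rm (2)}]
The $K$-algebra $\overline\cV$ is not finitely generated.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Left multiplication by $f_k$ maps $W_{a,m}\epsilon^i$ into
$W_{a+\nu,m}\epsilon^i$. Hence
$$
M=\bigoplus_{a,m}M_{a,m}K[\epsilon],\qquad
M_{a,m}:={\rm Ker}\,(W_{a,m}^{\,s}\to W_{a+\nu,m}).
$$
In particular, $\overline M$ is graded by the degree, and each component
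$\overline M_d$ is a free right $K[\epsilon]$-module of finite rank.
If $(a,m)$ has height $c$ and $d=a-m$, then
$$
{\rm rank}\,\overline M_d\geq\dim M_{a,m}\geq s\,w_c(m)-w_{c+2\nu}(m).
$$
By \eqref{eqn:degree} and \eqref{eqn:nu},
\begin{equation}
\label{eqn:quadratic}
\limsup_{d\to\infty}\frac{{\rm rank}\,\overline M_d}{d^2}>0.
\end{equation}

On the other hand, $M_{a,m}=0$ in height zero by Lemma \ref{lem:growth} (2).
So the entries of the elements of $M$ lie in $G^1$, and $\overline M\,G^c=0$ by
Lemma \ref{lem:filtration}.
Suppose that $\overline M$ is finitely generated.
Then it is a graded quotient of a finite direct sum of shifts of $\cV/G^c$.
The component of $\cV/G^c$ of degree $d$ has rank
$$
\sum_{h=0}^{c-1}w_h\Bigl(\frac{2d-h}{\kappa-2}\Bigr)
$$
over $K[\epsilon]$. This is $o(d^2)$ by the minimality of $c$,
which contradicts \eqref{eqn:quadratic}.

(2) Suppose that $\overline\cV$ is finitely generated.
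Then it is generated by $\epsilon$ and the images of finitely many bihomogeneous
elements of $W$. Let $\fn\subseteq\overline\cV$ be the Lie algebra generated by
these images. By Lemma \ref{lem:filtration} and $\kappa>2$, it is nilpotent.
Being finitely generated, it is finite-dimensional.
By \eqref{eqn:euler}, $\fn+K\epsilon$ is again a Lie algebra.
So $\overline\cV$ is a quotient of the enveloping algebra of a finite-dimensional
Lie algebra, and is right Noetherian. This contradicts (1).
\end{proof}

Recall that a ring is {\it right coherent} if its finitely generated right ideals
are finitely presented. Right Noetherian rings are right coherent.

\begin{theorem}
\label{thm:main}
Let $r\geq 10$ be even, and let $\cA$ be a generic arrangement of $r$ planes in
$K^3$. Suppose that $\cA$ is very general, or is a non-torsion arrangement of
two-conic type. Then the following hold:
\begin{enumerate}
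\item[{\rm (1)}]
$\cV(\cA)$ is not finitely generated as a $K$-algebra.
\item[{\rm (2)}]
$\cV(\cA)$ is neither left nor right coherent.
In particular, it is neither left nor right Noetherian.
\end{enumerate}
For every such $r$, there is an arrangement defined over $\Q$ with these
properties.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:star}, Proposition \ref{prop:quotient} applies.
Its second part gives (1).
By its first part, $M$ is not finitely generated.
Since $M$ is the kernel of a surjection $\cV^s\to\sum_kf_k\cV$, this right ideal
is not finitely presented.
The transposition gives the same assertion on the left.
The last statement follows from Lemma \ref{lem:exist}.
\end{proof}

Combining this with Theorem \ref{thm:small}, we obtain the following.

\begin{corollary}
Let $\cA$ be a very general arrangement of an even number $r\geq 4$ of planes
in $K^3$. Then the following conditions are equivalent:
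\begin{enumerate}
\item[{\rm (1)}] $\cV(\cA)$ is finitely generated,
\item[{\rm (2)}] $\cV(\cA)$ is left (or right) Noetherian,
\item[{\rm (3)}] $\cV(\cA)$ is left (or right) coherent,
\item[{\rm (4)}] $r\leq 8$.
\end{enumerate}
\end{corollary}

\begin{corollary}
Over any field of characteristic zero, the intersection lattice of $\cA$ does not
determine whether $\cV(\cA)$ is finitely generated, whether it is Noetherian,
or whether it is coherent.
\end{corollary}

\begin{proof}
The arrangement of Example \ref{ex:ten} and the one defined by
$\prod_{t=1}^{10}(x_1+tx_2+t^2x_3)$ are both generic, and so have isomorphic
lattices. Apply Theorem \ref{thm:main} to the first, and Theorem \ref{thm:conic}
to the second.
\end{proof}

\begin{remark}
For $\cA$ as in Theorem \ref{thm:main}, the least $a$ with $R_{a,m}\neq 0$ is
$$
\frac{3r-4}{4}\,m+O(1).
$$
The lower bound is Lemma \ref{lem:growth} (1).
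The upper bound follows from Lemma \ref{lem:lower} with $b=\alpha$, and, for odd
$m$, from multiplication by $\sigma(P_{12}\delta_{12})$.
In comparison, a product of $m$ symbols $\sigma(P_{ij}\delta_{ij})$ has polynomial
degree $(r-2)m$.
\end{remark}

\section{The sheaf of logarithmic differential operators}

In this section, $K=\C$.
For a reduced divisor $D$ with ideal sheaf $\cI$ in a complex manifold,
$\cV_0^D$ is the sheaf of differential operators with holomorphic coefficients
that preserve all powers of $\cI$.

\begin{theorem}
\label{thm:sheaf}
Let $\cA$ be as in Theorem \ref{thm:main}, let $n\geq 3$, and let $D\subset\C^n$
be the divisor $Q(x_1,x_2,x_3)=0$.
Then the stalk of $\cV_0^D$ at the origin is not generated by the germs of
holomorphic functions and finitely many operators, and it is neither left nor
right Noetherian. The sheaf $\cV_0^D$ is neither left nor right coherent.
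\end{theorem}

\begin{proof}
We keep the notation of \S 8, so that $S=\C[x_1,x_2,x_3]$.
Put $\fm:=(x_1,x_2,x_3)\subset S$, $\cO:=\C\{x_1,\ldots,x_n\}$, and
$B:=\C[\partial_4,\ldots,\partial_n]$.
Let $\cD'$ be the ring of germs of differential operators in $x_4,\ldots,x_n$.

Membership in $\cV_0^D$ can be tested outside the singular locus of $D$
\cite[\S 2]{Schulze}. Hence \eqref{eqn:intersection} and \eqref{eqn:one} hold with
holomorphic coefficients. Since $\cO$ is flat over $S$, the stalk is
$$
\cV_\cO:=\cO\otimes_S\cV\otimes_\C B.
$$

For $\theta\in\cV$ and $g\in\cO$, the operator $\theta g$ is a left $\cO$-linear
combination of $\theta$ and its iterated commutators with $x_1,x_2,x_3$.
It follows that $\cO\otimes_SG^{c+1}\otimes_\C B$ is a two-sided ideal of
$\cV_\cO$. As $\fm^{c+1}\subseteq G^{c+1}$, and
$$
\cO/\fm^{c+1}\cO=(S/\fm^{c+1})\otimes_\C\C\{x_4,\ldots,x_n\},
$$
the quotient ring is $\overline\cV\otimes_\C\cD'$.

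The images of $\cO$ and of finitely many operators lie in $U\otimes_\C\cD'$ for
some finitely generated subalgebra $U\subseteq\overline\cV$.
By Proposition \ref{prop:quotient} (2), $U\neq\overline\cV$.
This proves the first assertion.

Next consider the morphism of right modules
$$
(\cV_0^D)^s\to\cV_0^D,\qquad(\theta_k)\mapsto\sum_kf_k\theta_k.
$$
By flatness, the stalk of its kernel at the origin is $\cO\otimes_SM\otimes_\C B$.
This module maps onto $\overline M\otimes_\C\cD'$.
Any finite subset of the latter lies in $M'\otimes_\C\cD'$ for some finitely
generated submodule $M'\subseteq\overline M$, and $M'\neq\overline M$ by
Proposition \ref{prop:quotient} (1).
So the stalk of the kernel is not finitely generated.
Hence $\cV_\cO$ is not right Noetherian, and $\cV_0^D$ is not right coherent.
The transposition gives the assertions on the left.
\end{proof}

Every reduced divisor in dimension at most $2$ is free.
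By \cite{Calderon}, the bound $n\geq 3$ is therefore sharp.

\end{document}
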